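\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\prad}{p_\mathrm{rad}}
\newcommand{\ptan}{p_\mathrm{tan}}
\newcommand{\Min}{M_\mathrm{in}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\title{A short proof of the existence of multi-body steady states of self-gravitating Seth elastic matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alho and Calogero showed that the regular solutions of the static, spherically symmetric equations for Newtonian self-gravitating Seth matter are global and approach a self-similar solution at large radii. From this they obtained elastic balls, shells and multi-body distributions. We give a simpler proof of all these results, in which one explicit Lyapunov function replaces the phase plane analysis. We also show that, for the existence of the bodies alone, the asymptotic analysis can be replaced by a one-line monotonicity formula.
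\end{abstract}

\section{Introduction}

A spherically symmetric distribution of matter with density $\rho$, radial pressure $\prad$ and tangential pressure $\ptan$ is at rest in its own Newtonian gravitational field when
\begin{equation}\label{static}
\prad'=\frac{2}{r}(\ptan-\prad)-\rho\,\frac{m}{r^2},\qquad m'=4\pi r^2\rho,
\end{equation}
where $m(r)$ is the mass within the radius $r$ and the units are such that $G=1$. In a fluid the two pressures agree and decrease outward. In an elastic solid the tangential pressure can exceed the radial one and so hold up a hollow shell.

Alho and Calogero~\cite{AC1} studied~\eqref{static} for the elastic material of Seth~\cite{seth}. Their central result, Theorem~1 of~\cite{AC1}, gives global existence, uniqueness and self-similar asymptotics for all regular solutions. Their Theorems~2--4 deduce from it the existence of balls, of shells and of arbitrarily many nested bodies. The asymptotics are obtained in~\cite{AC1} by reducing a three-dimensional flow to an invariant plane, ruling out periodic orbits by the Bendixson-Dulac criterion, introducing a trapping region, and applying the Poincar\'e-Bendixson theorem to the orbits inside it and on either side of it.

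In this paper all of those steps are replaced by the single inequality~\eqref{Ldot}. The key is to use the variables~\eqref{vq}, in which the equations become a damped oscillator with an additive, decaying force. The energy of the oscillator plus the square of the force is then a Lyapunov function for the full three-dimensional system. Section~\ref{defsec} contains the definitions. In Section~\ref{mainsec} we prove the four theorems, numbered as in~\cite{AC1}. No result of~\cite{AC1} is assumed: we need only basic ODE theory and the unstable manifold of a planar saddle. Our Theorem~\ref{cauchy} also allows the initial density to vanish. This case is needed for the shells of smallest inner radius and is not included in Theorem~1 of~\cite{AC1}.

We end with a few words on earlier work. Self-gravitating elastic bodies without symmetry are constructed in~\cite{BS,CL}. The sequel~\cite{AC2} of~\cite{AC1} proves the existence of balls for a general class of materials, again by dynamical systems methods, but its hypotheses exclude the Seth model; we know of no other proof of the theorems below. From~\cite{AC1} we take the variables $x,y,z$, the use of $rx$ to make the system autonomous, the barrier $y=1$, the construction of bodies by truncation, and the observation (made but not used there) that a regular center corresponds to the unstable orbit of a saddle. The term $v-v_\star\log v$ in our Lyapunov function is Volterra's, and the way we conclude from it is LaSalle's~\cite{LS}. Lyapunov functions have been used before for planar systems describing self-gravitating gases, see~\cite{BHN,BoS}. The formula~\eqref{monotone} is an elastic version of the classical fact that $p+m^2/(8\pi r^4)$ decreases outward in a fluid star~\cite[Ch.~III]{Ch}.

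\section{Spherically symmetric bodies of Seth elastic matter}\label{defsec}

As in~\cite{AC1}, the Lam\'e coefficients satisfy $\lambda>0$, $\mu>0$. Consider a body occupying $r_0\leq r\leq r_1$ and surrounding a mass $\Min\geq0$. Given its reference density $\cK>0$ and its reference inner radius $\cS\geq 0$, put
\begin{equation}\label{meta}
m(r)=\Min+4\pi\int_{r_0}^r\rho(s)s^2\,ds,\qquad
\eta=\frac{1}{r^3}\left(\cS^3+\frac{3(m-\Min)}{4\pi\cK}\right),\qquad y=\frac{\rho}{\cK\eta}.
\end{equation}
With $p_0=(3\lambda+2\mu)/2$, the constitutive equations of the Seth model are
\begin{equation}\label{seth}
\prad=\eta^{2/3}\left(\lambda+\frac{\lambda+2\mu}{2}\,y^2\right)-p_0,\qquad
\ptan=\prad+\mu\,\eta^{2/3}(1-y^2).
\end{equation}

\begin{definition}\label{bodydef}
A Seth body is a solution $(\rho,\prad,\ptan)\in C^0([r_0,r_1])\cap C^1((r_0,r_1))$ of~\eqref{static}, \eqref{meta} and~\eqref{seth} whose three components are positive in $(r_0,r_1)$, which satisfies $\prad(r_1)=0$, and which is of one of two types:
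\begin{itemize}
\item a ball: $r_0=\cS=\Min=0$, $\rho(0)>0$ and $\prad(0)=\ptan(0)>0$;
\item a shell: $r_0>0$, $\cS>0$ and $\prad(r_0)=0$. The shell is called single if $\Min=0$.
\end{itemize}
The mass of the body is $M=m(r_1)-\Min$.
\end{definition}

An $n$-body distribution consists of bodies $\mathfrak{B}_j$ supported in $[r_{2j-2},r_{2j-1}]$, where $0\leq r_0<r_1<\dots<r_{2n-1}$, and of vacuum elsewhere. For each $\mathfrak{B}_j$, the constant $\Min$ is the sum of the masses of $\mathfrak{B}_1,\dots,\mathfrak{B}_{j-1}$.

{\it Remark.} The inner bodies act on $\mathfrak{B}_j$ only through $\Min$. They may therefore have different parameters, or be made of any other kind of matter.

\section{Analysis of the static equations}\label{mainsec}

Along with $y$ we use the variables
\[
x=\vartheta\,\eta^{2/3},\qquad z=\frac{3m}{4\pi\cK r^3\eta},\qquad\text{where}\quad \vartheta=\cK\sqrt{\frac{4\pi}{3(\lambda+2\mu)}}.
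\]
From~\eqref{meta} and~\eqref{seth} we get $r\eta'=-3\eta(1-y)$, $\rho m/r=(\lambda+2\mu)\eta^{2/3}y\,r^2x^2z$ and
\[
r\prad'=\eta^{2/3}\big[(\lambda+2\mu)\,ryy'-(2\lambda+(\lambda+2\mu)y^2)(1-y)\big].
\]
Thus~\eqref{static} takes the form
\begin{equation}\label{xyz}
rx'=-2x(1-y),\qquad ry'=g(y)-r^2x^2z,\qquad rz'=3y(1-z),
\end{equation}
where
\[
g(y)=(a+by+y^2)\frac{1-y}{y},\qquad a=\frac{2(\lambda+\mu)}{\lambda+2\mu}>1,\qquad b=2-a>0.
\]
Conversely, a solution of~\eqref{xyz} with $x,y>0$ determines $\eta$, $\rho$, $m$ and the pressures~\eqref{seth}. These satisfy~\eqref{static} and $(r^3\eta)'=3r^2\rho/\cK$, so~\eqref{meta} holds as soon as it holds at $r_0$.

Note that $g(1)=0$, $g'(1)=-3$ and $g(y)\to\infty$ as $y\to0^+$. Moreover $y^{-2}+y+y\geq3$ by the inequality of arithmetic and geometric means, hence
\begin{equation}\label{gprime}
g'(y)=1-b-\frac{a}{y^2}-2y\leq-2\qquad\text{for all }y>0.
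\end{equation}
The self-similar solution of~\eqref{xyz} is
\[
(x^\star,y^\star,z^\star)=\left(\frac{\sqrt{v_\star}}{r},\frac12,1\right),\qquad v_\star=g(1/2)=\frac{9\lambda+14\mu}{4(\lambda+2\mu)}.
\]
Finally, let
\begin{equation}\label{vq}
t=\log r,\qquad v=r^2x^2,\qquad q=v(1-z).
\end{equation}
With a dot denoting $d/dt$, the system~\eqref{xyz} becomes
\begin{equation}\label{auto}
\dot v=2v(2y-1),\qquad \dot y=g(y)-v+q,\qquad \dot q=(y-2)q.
\end{equation}

A solution of~\eqref{xyz} on $(r_0,R)$ is called regular if $x,y>0$ there and it extends continuously to $r_0$, with $x(0)>0$ and $y(0)=z(0)=1$ in the case $r_0=0$.

\begin{theorem}\label{cauchy}
Let $r_0\geq0$, $x_0>0$, $y_0\geq0$ and $z_0\geq0$, where $y_0=z_0=1$ if $r_0=0$. Then~\eqref{xyz} has exactly one regular solution on $(r_0,\infty)$ with the value $(x_0,y_0,z_0)$ at $r_0$. It belongs to $C^1([r_0,\infty))$ when $y_0>0$. Furthermore:
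\begin{itemize}
\item[(i)] if $y_0\leq1$, then $y<1$, $x'<0$ and $x<x_0$ on $(r_0,\infty)$;
\item[(ii)] $(x/x^\star,y/y^\star,z/z^\star)\to(1,1,1)$ as $r\to\infty$.
\end{itemize}
\end{theorem}

\begin{proof}
{\it Step 1: local existence and uniqueness.} For $r_0,y_0>0$ this is the Picard-Lindel\"of theorem.

Let $r_0=0$. By~\eqref{xyz}, $|1-z|$ is non-increasing, so $z\equiv1$ and $q\equiv0$. A regular solution therefore gives an orbit of the planar system for $(v,y)$ which lies in $\{v>0\}$ and tends to $(0,1)$ as $t\to-\infty$. This point is a saddle with eigenvalues $2$ and $-3$ and unstable eigenvector $(5,-1)$. By the unstable manifold theorem~\cite[Sec.~2.7]{Pe}, exactly two non-constant orbits tend to a hyperbolic saddle of a smooth planar field as $t\to-\infty$, and they do so tangentially to the unstable eigenvector, from opposite sides. Hence there is exactly one such orbit in $\{v>0\}$, and $1-y=O(v)$ on it.

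Along this orbit $\dot v/v\to2$, so $v$ and $1-y$ are integrable at $t=-\infty$. Since $x=e^{-t}\sqrt{v}$ satisfies $\dot x/x=-2(1-y)$, it has a finite positive limit at $r=0$. Shifting the parameter of the orbit by $s$ multiplies this limit by $e^s$, so exactly one parametrization gives the limit $x_0$. Now $v$ and $1-y$ are $O(r^2)$, so $x',y'=O(r)$ by~\eqref{xyz} and the solution is $C^1$ up to the center.

In the additional case $r_0>0$, $y_0=0$ we take $y$ as the independent variable. The polynomial $N=yg(y)-yr^2x^2z$ equals $a$ at $y=0$, so any regular solution has $y'=N/(ry)>0$ near $r_0$ and solves
\[
\frac{d}{dy}(r,x,z)=\frac{y}{N}\big(r,\,-2x(1-y),\,3y(1-z)\big),\qquad (r,x,z)|_{y=0}=(r_0,x_0,z_0).
\]
This smooth problem has a unique local solution. As $dr/dy>0$ for small $y>0$, inverting $r(y)$ gives the regular solution.

{\it Step 2: global existence and (i).} Let $(r_0,R)$ be the maximal interval of existence in $\{y>0\}$. The equations for $x$ and $1-z$ are linear and homogeneous. They show that $x>0$ and that $1-z$ either vanishes identically or keeps its sign and strictly decreases in modulus. Thus $z$ is bounded and positive on $(r_0,R)$. The function $f=r(y-1)$ satisfies $f'=y-1+g(y)-r^2x^2z$, which by~\eqref{gprime} is negative wherever $f\geq0$. So on an interval $[r_0,r]$ a non-negative maximum of $f$ can be attained only at $r_0$, and therefore
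\begin{equation}\label{ybound}
r\,(y(r)-1)<r_0\max\{y_0-1,0\},\qquad r_0<r<R.
\end{equation}
If $R$ were finite, then $y$, and hence $x$ and $r^2x^2z$, would be bounded near $R$. Since $g(0^+)=\infty$, we would have $y'>0$ whenever $y$ is small enough, so $y$ would also stay away from zero and the solution could be continued. Hence $R=\infty$, and (i) follows from~\eqref{ybound} and the equation for $x$.

{\it Step 3: proof of (ii).} By~\eqref{ybound}, $y\leq3/2$ for all large $t$. Let $w=2y-1$ and
\[
L=\tfrac12w^2+v-v_\star\log v+q^2.
\]
For $y\leq3/2$, equations~\eqref{auto} and~\eqref{gprime} give
\begin{equation}\label{Ldot}
\begin{split}
\dot L&=2w\big(g(y)-g(1/2)\big)+2wq+2(y-2)q^2\\
&\leq-2w^2+2wq-q^2=-w^2-(w-q)^2.
\end{split}
\end{equation}
Thus $L$ is eventually non-increasing. It follows that, as $t\to\infty$, $q$ is bounded and $v$ remains in a compact subset of $(0,\infty)$. As in Step~2, $y$ then stays away from zero. So the forward orbit is relatively compact in $\{v>0,\,y>0\}$. Its $\omega$-limit set is invariant, and $L$ is constant on it. By~\eqref{Ldot}, $w=q=0$ on this set, and then $0=\dot y=v_\star-v$. Hence $(v,y,q)\to(v_\star,1/2,0)$. This is (ii), because $x/x^\star=\sqrt{v/v_\star}$ and $z=1-q/v$.
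\end{proof}

{\it Remark.} The sublevel sets of $L$ take the place of the disk used as a trapping region in the arXiv version of~\cite{AC1}, and they also repair that step. Indeed, with $u=rx$ and $u_\star=\sqrt{v_\star}$, on the plane $z=1$ one has
\[
\frac{d}{dt}\big[(u-u_\star)^2+(y-\tfrac12)^2\big]=(2y-1)\big[(u-u_\star)^2+g(y)-v_\star\big].
\]
On a circle centered at $(u_\star,1/2)$ this is positive for $y$ slightly above $1/2$, so the disk is not forward invariant.

\medskip
By (ii), $\eta\to0$ and $y\to1/2$, so~\eqref{seth} yields the following.

\begin{corollary}\label{coro}
Along each solution in Theorem~\ref{cauchy}, $\prad(r)\to-p_0$ as $r\to\infty$.
\end{corollary}

{\it Remark.} Part (ii) is used below only through this corollary, which can also be proved without Step~3. By~\eqref{static}, \eqref{seth} and $r\eta'=-3\eta(1-y)$,
\begin{equation}\label{monotone}
\left(\prad+2\mu\,\eta^{2/3}+\frac{m^2}{8\pi r^4}\right)'=-\frac{2\mu}{r}\,\eta^{2/3}(1-y)^2-\frac{m^2}{2\pi r^5}\leq0.
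\end{equation}
Since $\prad>-p_0$, this gives $m=O(r^2)$, and so $\eta=O(1/r)$ because $r^3\eta-3m/(4\pi\cK)$ is constant. As $y$ is bounded by~\eqref{ybound}, we obtain $\prad\to-p_0$.

\medskip
To construct the bodies, let $\tau=\eta^{-1/3}$ and
\[
\kappa=\sqrt{\frac{2\lambda}{3\lambda+2\mu}}\in(0,1).
\]
Then~\eqref{seth} and~\eqref{static} give
\begin{equation}\label{ptau}
\prad=p_0\left(\frac{\kappa^2+(1-\kappa^2)y^2}{\tau^2}-1\right),\qquad
\prad'=\frac{2\mu(1-y^2)}{r\tau^2}-\rho\,\frac{m}{r^2}.
\end{equation}
In particular,
\begin{equation}\label{free}
\prad=0\quad\Longleftrightarrow\quad\tau^2=\kappa^2+(1-\kappa^2)y^2.
\end{equation}
The bounds on the radii of balls and shells all come from this relation.

\begin{lemma}\label{bounds}
In every Seth body $\tau$ is strictly increasing, $\rho(r_1)>0$ and
\begin{equation}\label{outer}
\kappa\left(\cS^3+\frac{3M}{4\pi\cK}\right)^{1/3}<r_1<\left(\cS^3+\frac{3M}{4\pi\cK}\right)^{1/3}.
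\end{equation}
For a shell, moreover, $\kappa\cS\leq r_0<\cS$, and $\rho(r_0)=0$ if and only if $r_0=\kappa\cS$.
\end{lemma}

\begin{proof}
The body is the restriction of a solution from Theorem~\ref{cauchy}, so $y>0$ on $(r_0,r_1]$. We claim that $y<1$ there. For a ball this is (i). For a shell, the mean value theorem gives radii arbitrarily close to $r_0$ at which $\prad'>0$. At these radii $y<1$ by~\eqref{ptau}, and (i), applied from each of them, proves the claim. Hence $\tau=\sqrt{\vartheta/x}$ is strictly increasing, and~\eqref{free} gives $\kappa<\tau(r_1)<1$, which is~\eqref{outer}. For a shell, $r_0/\cS=\tau(r_0)<\tau(r_1)<1$, while~\eqref{free} gives $\tau(r_0)\geq\kappa$, with equality exactly when $y(r_0)=0$.
\end{proof}

In the other direction, take a solution from Theorem~\ref{cauchy} with $y_0\leq1$ and with $\prad>0$ immediately to the right of $r_0$. By Corollary~\ref{coro}, $\prad$ has a first zero $r_1>r_0$. On $(r_0,r_1)$ we have $\rho>0$, and $\ptan>\prad>0$ by (i) and~\eqref{seth}. So if the data at $r_0$ are those required by Definition~\ref{bodydef}, truncation at $r_1$ produces a Seth body. By the uniqueness in Theorem~\ref{cauchy}, no other body has these data. It remains to identify the data.

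\begin{theorem}\label{ball}
Given $\cK,\rho_c>0$, there is a Seth ball with reference density $\cK$ and $\rho(0)=\rho_c$ if and only if $\rho_c>\cK$. This ball is unique. It satisfies $\rho(r_1)>0$, the bounds~\eqref{outer} with $\cS=0$, and $M<\frac{4\pi}{3}\rho_cr_1^3$.
\end{theorem}

\begin{proof}
By~\eqref{meta} the data must be $\eta(0)=\rho_c/\cK$ and $y_0=z_0=1$. They give
\[
\prad(0)=\ptan(0)=p_0\big((\rho_c/\cK)^{2/3}-1\big),
\]
which is positive exactly when $\rho_c>\cK$. In that case truncation gives the unique ball. The remaining claims follow from Lemma~\ref{bounds}, the last one being $\eta(r_1)<\eta(0)$.
\end{proof}

The two results on shells are proved together.

\begin{theorem}\label{shell}
Given $\cK,\cS,r_0>0$, there is a single Seth shell with reference parameters $\cK,\cS$ and inner radius $r_0$ if and only if $\kappa\cS\leq r_0<\cS$. This shell is unique. It satisfies $\rho(r_1)>0$ and~\eqref{outer}, and $\rho(r_0)=0$ holds exactly when $r_0=\kappa\cS$.
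\end{theorem}

\begin{theorem}\label{multi}
Let $n>1$ and fix $\lambda,\mu,\cK,\cS>0$.
\begin{itemize}
\item[(a)] Suppose that the outermost body $\mathfrak{B}_n$ of an $n$-body distribution is a Seth shell with these parameters. Then $\kappa\cS\leq r_{2n-2}<\cS$, and so $\cS>r_{2n-3}$. Moreover $\rho(r_{2n-2})=0$ exactly when $r_{2n-2}=\kappa\cS$, $\rho(r_{2n-1})>0$, and the outer radius and the mass of $\mathfrak{B}_n$ satisfy~\eqref{outer}.
\item[(b)] Let an $(n-1)$-body distribution with $r_{2n-3}<\kappa\cS$ be given. Then there is $r_\mathrm{max}\in(\kappa\cS,\cS)$ such that, for each $r_{2n-2}\in[\kappa\cS,r_\mathrm{max})$, exactly one Seth shell with these parameters and with inner radius $r_{2n-2}$ extends it to an $n$-body distribution.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{shell} and~\ref{multi}]
Lemma~\ref{bounds} contains everything except existence and uniqueness. Write $r_0\in[\kappa\cS,\cS)$ for the prescribed inner radius and $\Min$ for the enclosed mass. By~\eqref{meta} and~\eqref{free} the data must be
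\[
x_0=\vartheta\,\frac{\cS^2}{r_0^2},\qquad y_0=\sqrt{\frac{(r_0/\cS)^2-\kappa^2}{1-\kappa^2}}\in[0,1),\qquad z_0=\frac{3\Min}{4\pi\cK\cS^3}.
\]
The solution with these data has $\prad(r_0)=0$ and, by~\eqref{ptau},
\[
\lim_{r\to r_0^+}\prad'(r)=\frac{\cS^2}{r_0^3}\left(2\mu(1-y_0^2)-\frac{\cK\cS\Min}{r_0^2}\,y_0\right).
\]
Whenever this limit is positive, truncation gives the unique shell. If $\Min=0$, it is positive for every $r_0\in[\kappa\cS,\cS)$. If $\Min>0$, it is positive at $r_0=\kappa\cS$, where $y_0=0$, and hence by continuity on some interval $[\kappa\cS,r_\mathrm{max})$ with $\kappa\cS<r_\mathrm{max}<\cS$.
\end{proof}

Starting from a ball or a single shell and applying Theorem~\ref{multi}(b) repeatedly, each time with a large enough $\cS$, one obtains static distributions with any number of Seth bodies. The Lam\'e coefficients and the reference density of each body can be prescribed freely.

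\end{document}
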